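\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ecl}{\overline{ecl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Optimal bounds for $p$-parts]{Optimal bounds for $p$-parts of Brauer character degrees and $p$-regular conjugacy class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

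\begin{abstract}
Let $p^{\bar e_p(G)}$ be the largest $p$-part of an irreducible $p$-Brauer character degree of a finite group $G$. We prove that $|G:O_p(G)|_p\le p^{k\bar e_p(G)}$, where $k=2$ for odd $p$ and $k=7$ for $p=2$. For every prime this constant is best possible. For $p$-regular class sizes we obtain the best possible constant $2$ when $p$ is odd, and the constant $4$ when $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

A finite group $G$ has a normal Sylow $p$-subgroup exactly when $p$ divides none of its irreducible $p$-Brauer character degrees \cite{Mi}. One would like a quantitative form of this theorem. Let $p^{\bar e_p(G)}$ be the largest $p$-part of such a degree, and let $p^{\ecl_p(G)}$ be the largest $p$-part of the size of a $p$-regular class. What is the smallest $k$ for which $\log_p|G:O_p(G)|_p$ is always at most $k\bar e_p(G)$, or at most $k\,\ecl_p(G)$?

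Moret\'o \cite{Mo} gave linear bounds for solvable groups. Bessenrodt and Yang \cite{BY} treated arbitrary finite groups. For $p\ge5$, $p=3$ and $p=2$ their constants are $6.5$, $20$ and $24$ for Brauer characters, and $6.5$, $19$ and $17$ for classes. Smaller constants are known for special groups. For $p\ge5$, blocks of small defect give $2$ for groups of odd order \cite{EN} and $2.5$ for solvable groups \cite{Y}. Keller's recent theorems on coprime actions \cite{K1,K2} give $2$ for $p$-nilpotent groups. We determine the constant for Brauer characters for all finite groups and all primes.

\begin{thmA}
Let $G$ be a finite group and $p$ a prime.
\begin{enumerate}
\item If $p$ is odd, then $\log_p|G:O_p(G)|_p\le 2\,\bar e_p(G)$.
\item If $p=2$, then $\log_p|G:O_p(G)|_p\le 7\,\bar e_p(G)$.
\end{enumerate}
For every $p$, equality occurs for every value of $\bar e_p(G)$.
\end{thmA}

For odd primes the same method settles the problem for classes.

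\begin{thmB}
Let $G$ be a finite group and $p$ a prime.
\begin{enumerate}
\item If $p$ is odd, then $\log_p|G:O_p(G)|_p\le 2\,\ecl_p(G)$, and equality occurs for every value of $\ecl_p(G)$.
\item If $p=2$, then $\log_p|G:O_p(G)|_p\le 4\,\ecl_p(G)$.
\end{enumerate}
\end{thmB}

We have not determined the best constant in Theorem B(2); it lies between $2$ and $4$.

For odd $p$ the main tool is an orbit theorem for primitive linear groups (Theorem \ref{orbit}). Roughly, either some vector has a stabilizer with small $O_p$, or a normal subgroup supplies a character or class that makes up for the loss. Imprimitive modules are handled by choosing vectors greedily, as in the greedy construction of a base of a permutation group. The counting of eigenvectors is a standard technique from work on the $k(GV)$-problem. We use the classification of finite simple groups and the tables in \cite{At,ABC}. For $p=2$ we also use Keller's theorem \cite{K1}.

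\section{Notation and preliminary results}

All groups and modules are finite. We use the following notation.
\begin{enumerate}
\item $\nu(n)$ is the exponent of $p$ in $n$, and $a(G)=\nu(|G|)$, $a(G:H)=\nu(|G:H|)$. For odd $p$ and $m\ge1$ we have $2\nu(m!)\le m-1$.
\item $e(G)$ stands for either $\bar e_p(G)$ or $\ecl_p(G)$, and $d(G)=a(G)-e(G)$. Accordingly, a \emph{label} $\theta$ of $G$ is an irreducible Brauer character or a $p$-regular class. Its \emph{weight} $\nu(\theta)$ is the exponent of $p$ in its degree or size.
\item $G_x$ is the stabilizer of $x$ in $G$.
\item For a group $D$, define $D^\circ$ by $D^\circ/O_p(D)=\Phi(D/O_p(D))$, and put $\bar D=D/D^\circ$. Note that $D^\circ/O_p(D)$ is a $p'$-group.
\end{enumerate}

\begin{lemma}\label{cliff}
Let $N\nor G$.
\begin{enumerate}
\item $e(N)\le e(G)$ and $e(G/N)\le e(G)$. Thus $d(G)\le d(N)+a(G:N)$ and $d(G)\le d(G/N)+a(N)$.
\item If $Z(N)=1$ and $\theta$ is a label of $N$, then $e(G)\ge\nu(\theta)+a(G:G_\theta)+e(C_G(N))$.
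\item If $\theta\in\Irr(N)$ has defect zero and extends to $G_\theta$, then $d(G)\le d(G_\theta/N)$.
\item If $N\le\Phi(G)$, then $O_p(G/N)=O_p(G)N/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (4) are standard. For (2), apply Clifford's theorem or the orbit formula to a label $\theta\times\varphi$ of $N\times C_G(N)$. In (3), let $\hat\theta$ extend $\theta$. The map $\varphi\mapsto(\hat\theta\varphi)^G$ is a bijection from $\IBr_p(G_\theta/N)$ onto the set of irreducible Brauer characters over $\theta$. This proves (3) for $\bar e_p$. As $\theta$ is projective, the bijection preserves Cartan invariants. For $e=\ecl_p$, Brauer's theorem on elementary divisors says that $p^{d(G)}$ is the greatest common divisor of the Cartan invariants of $G$, and (3) follows again.
\end{proof}

\begin{lemma}\label{simple}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item If $p$ is odd, then $S$ has a $p$-block of defect zero, unless $p=3$ and $S$ is $Suz$, $Co_3$, or $\fA_n$ with $n=7$ or $n\ge11$. If $S$ is of Lie type, this also holds for $p=2$.
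\item If $p$ divides $|S|$, then $a(\Out S)<a(S)$. Also $a(\Aut S)<2\bar e_p(S)$ unless $(S,p)$ is $(\fA_7,2)$, $(\fA_7,3)$ or $(M_{22},2)$, and $a(\Aut S)<2\ecl_p(S)$ if $p$ is odd.
\item If $p\nmid|S|$, then $\Out(S)$ has a normal cyclic Sylow $p$-subgroup, induced by field automorphisms. Some nontrivial label of $S$ has a $p'$-stabilizer in $\Aut(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite{GO} for (1), and \cite[Lemma 3.8, Theorem 3.9, Lemma 4.7]{BY} for (2). The first statement of (3) is in \cite[Lemma 2.3]{LNTT}. The second follows, since a coprime automorphism of order $p$ moves some class and some character.
\end{proof}

\subsection{Points with small stabilizers}

For the rest of this section $p$ is odd. Let $W$ be a space of dimension $n\ge2$ over a field $\F$ of characteristic $r$ and order $q\equiv1\pmod p$. A \emph{point} is a $1$-space.

Consider a subgroup of order $p$ of $P\Gamma L(W)$. If it is linear and its eigenspaces have codimension at least $c$, it fixes a proportion at most $pq^{-c}$ of the points. If it is not linear, then $q=q_0^p$ with $q_0>p$. It then fixes at most $(q_0^n-1)/(q_0-1)$ points, a proportion at most $\frac43q_0^{-(p-1)(n-1)}$. A group $\cN\le P\Gamma L(W)$ has at most $|\cN\cap PGL(W)|$ subgroups of the second kind.

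\begin{lemma}\label{quasi}
Let $L\le GL(W)$ be quasisimple and absolutely irreducible, and let $S=L/Z(L)$. Let $\cN$ be the normalizer of $S$ in $P\Gamma L(W)$. Let $X$ and $X_w$ be the images in $\Aut(S)$ of $\cN$ and of the stabilizer of a point $w$. Let $\rho(w)$ be the largest $a(R)$ for a $p$-subgroup $R\le X_w$ normalized by $S_w$.
\begin{enumerate}
\item If $p$ divides $|S|$, then one of the following holds.
\begin{enumerate}
\item $p\nmid|X:S|$, and some $\theta\in\Irr(S)$ of defect zero extends to $X_\theta$.
\item Some point $w$ satisfies $a(X_w)+\rho(w)<2e(S)$.
\end{enumerate}
\item If $p\nmid|S|$, then $\rho(w)=0$ for some point $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) We may assume that $S$ is of Lie type over a field of order $t=\ell^f$ with $p\mid f$. Let $U$ be the centre of a long root subgroup. It is elementary abelian of order $t$, and it lifts isomorphically to $L$. So some subgroup $U_1$ of index at most $\ell$ in $U$ fixes a point $w$. Any $R$ as in the statement centralizes $U_1$. Distinct conjugates of $U$ meet trivially. Hence an element of order $p$ in $R$ would normalize $U$ and act on it as a field automorphism, with $t^{1/p}<|U_1|$ fixed points. So $R=1$.

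(1) Case (a) holds if $S$ has a character of defect zero and $\Out(S)$ is a $p'$-group with cyclic Sylow subgroups. There remain the exceptions in Lemma \ref{simple}(1), and the groups of Lie type for which $\Out(S)$ has order divisible by $p$ or has a non-cyclic Sylow subgroup. By Lemma \ref{simple}(2), it suffices for $S\ne\fA_7$ to find $w$ with $\rho(w)=0$.

\step{Characteristic $r$.} Let $w$ be fixed by a Sylow $r$-subgroup. By Tits's lemma, $S_w$ lies in a proper parabolic subgroup $P$, so $O_r(P)\le O_r(S_w)$. Any $R$ centralizes $O_r(S_w)$. Since $C_{\Aut(S)}(O_r(P))\le O_r(P)$, we get $R=1$; see \cite[\S2.6]{GLS}.

\step{Other characteristics.} Let $t$ be the field parameter of $S$, and suppose $S\ne L_2(9)$. By \cite{GS}, $\alpha$ suitable conjugates of any automorphism of order $p$ generate a group containing $S$. Here $\alpha=2$ for $L_2(t)$. For the other classical groups under consideration, $\alpha$ is the dimension of the natural module. For exceptional groups, $\alpha$ is the untwisted rank plus $3$. So eigenspaces have codimension at least $n/\alpha$, and some $\cN_w$ is a $p'$-group if
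\[3|\Aut(S)|<q^{n/\alpha}.\]
We have $q\ge4$, and $q\ge7$ if $t$ is even. Insert the Landazuri--Seitz lower bounds for $n$ from \cite[Table 5.3.A]{KL}. The inequality then holds outside the two lists below. (Close cases are $L_2(49)$, $L_3(7)$, $U_6(3)$ and $P\Omega_8^\pm(3)$, where $n\ge24$, $48$, $182$ and $224$.)
\begin{gather*}
L_2(9),\ L_2(25),\ L_3(4),\ L_4(3),\ U_4(3),\ PSp_4(9);\\
L_2(8),\ L_2(27),\ L_3(4),\ U_3(5),\ U_6(2),\ U_9(2),\ \Omega_8^+(2),\ {}^3D_4(2)\quad\text{with }p=3.
\end{gather*}

Suppose that $S$ is in the first list and $p\nmid|X:S|$. Only the Sylow $2$-subgroups of $\Out(S)$ are non-cyclic, so a character of odd degree extends to its inertia group. The Steinberg characters and the characters of degrees $5$; $13$; $35$, $45$; $65$; $35$; $41$, respectively, give (a) with two exceptions. For $L_2(25)$ and $p=3$, use degree $24$, where the inertia group is $PGL_2(25)$. For $PSp_4(9)$ and $p=5$, use the unipotent character of degree $450$, which extends by \cite[Theorem 2.4]{Ma}.

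From now on $p=3$. For the second list we may assume $a(X:S)=1$. We use Shult's theorem \cite[(36.2)]{As}: in odd characteristic, a linear map of odd non-Fermat prime order has a nonzero fixed vector if it normalizes a $2$-group without centralizing it.

For $L_2(8)$, $U_6(2)$, $\Omega_8^+(2)$ and ${}^3D_4(2)$, take $g$ of order $7$ in a parabolic subgroup. For $U_9(2)$ take $g$ of order $43$. Then $g$ fixes a point $w$. As $S$ has no elementary abelian section of order $3^6$, respectively $3^{42}$, every $R$ centralizes $g$. The values of $a(C_{\Aut(S)}(g))$ are at most $0,1,1,2,2$, while $a(S)=2,6,5,4,11$. So $\rho(w)\le a(S)-2$, which gives (b).

For $L_3(4)$ and $U_3(5)$, the outer automorphism of order $3$ forces $L$ to be a quotient of $SL_3(4)$ or $SU_3(5)$. By \cite{At,ABC}, an element $g$ of order $7$ fixes a point $w$. Again $R$ centralizes $g$. If $R\ne1$, then $|R|=3$, $R\cap S=1$ and $S_w\le C_S(R)=7{:}3$. In all cases $a(X_w)+\rho(w)\le3<2e(S)$.

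\step{The groups $L_2(27)$, $Suz$ and $Co_3$.} Let $g$ have order $13$, $11$ or $11$. By \cite{At}, $g$ normalizes one or two nontrivial $3$-subgroups $R$ of $\Aut(S)$. They are elementary abelian of order $3^3$ or $3^5$, and $g$ is irreducible on them. Each $R\gen g$ lifts to a Frobenius subgroup of $L$. Thus $C_W(g)\not\subseteq C_W(R)$, and the points of $C_W(g)$ fixed by $R$ lie in $C_W(R)$. No space is a union of two proper subspaces, so $\rho(w)=0$ for some $w\subseteq C_W(g)$.

\step{The group $\fA_7$.} By \cite{At,ABC}, an element of order $5$ or $7$ fixes a point $w$. Then $a(S_w)\le1$ and $O_3(S_w)=1$, unless $S_w=\fA_6$. In that case $W$ is the deleted permutation module, and the difference of two basis vectors spans a point with stabilizer $\mathfrak S_5$. This gives (b).

\step{The groups $\fA_m$, $m\ge11$.} A $7$-cycle has a nonzero fixed vector on every nonzero $2.\fA_9$-module. For odd $r$ use Shult's theorem for $2^3{:}7$, and for $r=2$ see \cite{ABC}. By induction, some point $w$ is fixed by disjoint $7$-cycles that together leave at most $8$ letters fixed. Two conjugates of a $7$-cycle move at most $14$ letters, and $\nu(14!)<6$. So $R$ centralizes each of our $7$-cycles, and hence fixes their supports pointwise. Thus $\rho(w)\le2$, and $\rho(w)\le1$ if $m=11$.

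A $3$-core of size $c$ exists if $3c+1$ has the form $x^2+xy+y^2$ (see \cite{GO}). This covers $c=i^2$, $i^2+1$, $i^2+i$, $8$, $14$, $21$ and $32$. If $c\le m$ and $c\equiv m\pmod3$, the corresponding block gives $d(S)\le\nu((m-c)!)$. Unless $m=11$, $13$ or $18$, we can choose such a $c$ with $m\le2c-9$, and then $a(S)\ge2d(S)+4$. In the three remaining cases take $c=8$, $10$ and $12$. In every case $2d(S)+\rho(w)<a(S)$, which gives (b).
\end{proof}

Next let $E\le GL(W)$ be absolutely irreducible. Assume that $E$ is extraspecial of order $\ell^{1+2m}$, of exponent $\ell$ if $\ell$ is odd, or that $E=4\circ2^{1+2m}$. Put $\tilde E=E/Z(E)$ and $\cN=N_{\Gamma L(W)}(E)/\F^\times$. We call $E$ \emph{exceptional} if $p=3$ and one of the following holds:
\[\text{(E2) } q=7,\ E=2_-^{1+2m},\ m\le3;\qquad\text{(E3) } E=3^{1+2m},\ m\le2,\ q<64.\]
In these cases all $3$-elements of $\cN$ are linear.

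\begin{lemma}\label{extra}
There are a $p'$-subgroup $E_0\le E$ and independent vectors $u,u'\in C_W(E_0)$ with properties \textup{(1)} and \textup{(2)}.
\begin{enumerate}
\item Let $R\le\cN$ be a $p$-subgroup normalized by $E_0$. If $R$ fixes $\gen u$, $\gen{u'}$ and $\gen{u+u'}$, then $R=1$. If $E$ is not exceptional, it suffices that $R$ fixes $\gen u$.
\item If $\ell=p$, no non-central element of $E$ stabilizes $\gen{u,u'}$.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item Let $E_2$ and $E_3$ be of types \textup{(E2)} and \textup{(E3)}. Then $E_2\circ E_3$ on $W_2\otimes W_3$, with $\cN=\cN_2\times\cN_3$, satisfies \textup{(1)} in the non-exceptional form, and \textup{(2)} for the elements of $E_3$.
\item In case \textup{(E3)}, let $C\le PGL(W_0)\times PGL(W)$ project injectively into $\cN$, with $O_3(C)=\tilde E$. Then some point $x$ of $W_0\otimes W$ has $O_3(C_x)=1$.
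\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\cN$ be linear of order $p$, and put $j=\dim[\tilde E,g]$. The Brauer character of a lift of $g$ has absolute value $\ell^{m-j/2}$ or $0$. The first value occurs for $\ell^j$ elements of the coset $\tilde Eg$. In the two cases the eigenspaces of $g$ have codimension at least
\begin{equation}\label{codim}
c_j=\lceil(1-1/p)(1-\ell^{-j/2})\ell^m\rceil\quad\text{and}\quad(1-1/p)\ell^m.
\end{equation}

\step{The case $\ell\ne p$.} Let $E_0$ be elementary abelian of rank less than $m$ with $E_0\cap Z(E)=1$, and put $W'=C_W(E_0)$. Suppose that $R$ is normalized by $E_0$ and stabilizes a nonzero subspace of $W'$. Then $R$ centralizes $E_0$, and so it acts on $W'$, normalizing $C_E(E_0)/E_0$. An element of $R$ that is trivial on the points of $W'$ centralizes $C_E(E_0)$, and hence $E$, by coprime action. So $R$ is faithful on these points. Taking $E_0$ of rank $m-1$ settles (E2).

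In the other cases it now suffices to find a point with $p'$-stabilizer when $m=1$, or when $m=4$ if $(p,q)=(3,7)$ and $E$ is of minus type.

Let $m=1$ and $\ell=2$. The linear part of $\cN$ lies in $\mathfrak S_4$, and has order prime to $3$ if $E=D_8$. So linear elements of order $p$ fix at most $8$ points, and the others fix at most $24(q_0+1)$, where $q_0\ge7$. Some point remains.

Let $m=1$ and $\ell$ be odd. Then $q>p\ell$. There are at most $\ell^3(\ell+1)/2$ linear subgroups of order $p$, and none if $\ell=3$. Their eigenspaces have codimension at least $\lceil2(\ell-1)/3\rceil$. They fix at most a third of the points, and the at most $\ell^5$ non-linear subgroups fix less than a tenth.

Let $m=4$ and $q=7$. The group $2^8.O_8^-(2)$ has $6528$, $1462272$ and $9748480$ subgroups of order $3$ with $j=2$, $4$ and $6$. Their eigenspaces have dimensions $(8,8)$, $(8,4,4)$ and $(6,6,4)$. Now $3(6528+1462272)7^{-8}+3\cdot9748480\cdot7^{-10}<1$.

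\step{The case $\ell=p$, not exceptional.} Take $E_0=1$. The linear part $p^{2m}{:}Sp_{2m}(p)$ has $p^{2m^2+2m}$ elements of $p$-power order, and it commutes with the field automorphisms of order $p$. So there are at most $p^{2m^2+2m}$ non-linear subgroups of order $p$. The linear ones fix a proportion at most
\begin{equation}\label{count}
\tfrac p{p-1}\big(p(p^{2m}-1)q^{-c_1}+p^{2m^2+2m}q^{-c_2}\big).
\end{equation}
The two contributions have sum less than $1$, except when $p=3$ and $(m,q)$ is $(1,64)$, $(3,4)$ or $(3,7)$.

For $(1,64)$, at most $12\cdot66+28\cdot3+81\cdot21<4161$ points are fixed. For $m=3$, the numbers $n_j$ of elements of order $3$ in $Sp_6(3)$ with $j=1,\dots,4$ are $728$, $65520$, $524160$ and $4717440$. Here $c_j=8,12,15,16$, and
\[\tfrac32\Big(\sum n_j3^j4^{-c_j}+3^6\big(1+\sum n_j\big)4^{-18}\Big)<1.\]
This provides $u$. At most $(p^{2m}-1)/(p-1)$ planes through $u$ are stabilized by non-central elements of $E$. There are more planes through $u$ than this, so we can choose $u'$.

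\step{The case \textup{(E3)}.} Take $E_0=1$. For $m=1$, let $u=e_1-e_{-1}$ in the usual monomial basis $e_0,e_1,e_{-1}$. For $m=2$, take its tensor square. The point $\gen u$ is fixed by $SL_2(3)\wr\mathfrak S_m$, which is irreducible on $\tilde E$. This group is maximal of index $45$ in $Sp_4(3)$ when $m=2$, and $Sp_4(3)$ fixes no point. So it is the full stabilizer in the linear part of $\cN$, and it has odd index there.

If $m=1$, conditions (1) and (2) exclude the same four conjugates of $\gen{e_1,e_{-1}}$ among the $q+1$ planes through $u$. If $m=2$, they exclude for $u'$ at most $40$ subspaces of codimension at least $3$, and $40$ planes. So $u'$ exists.

(3) Let $W'\subseteq W_2$ and $W''\subseteq W_3$ be the planes just chosen. Their stabilizers induce $7'$-subgroups of $PGL_2(7)$. Each of these contains at most $4$ of the $28$ conjugate subgroups of order $3$. Since $4\cdot4<28$, there is a tensor $u\in W'\otimes W''$ of rank $2$ for which the corresponding identification of the two planes matches none of these subgroups. A $3$-group fixing $\gen u$ is then trivial on the points of both planes, and (1) follows. Choose $u'\in W'\otimes W_3$ by counting planes as before.

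(4) Suppose that $q$ is odd and $\dim W_0\ge2$. Then all codimensions are at least doubled, and \eqref{count} with $q^2\ge49$ in place of $q$ is less than $1$. Otherwise a Sylow $2$-subgroup $T$ of $C$ fixes a point of $W_0$ and a conjugate of $\gen u$. Let $x$ be their product. Then $\tilde E_x=1$, and $T$ normalizes $O_3(C_x)$.

Now $Y=C/\tilde E\le Sp_4(3)$ has $O_3(Y)=1$. It has at most one component, which is a cover of $\fA_5$, $\fA_6$ or $U_4(2)$. In these simple groups a Sylow $2$-subgroup normalizes no nontrivial $3$-subgroup. So $O_3(C_x)$ centralizes $E(Y)$, $O_2(Y)$ and $O_5(Y)$, and hence it is trivial.
\end{proof}

The next lemma prevents $p$-elements from permuting tensor factors.

\begin{lemma}\label{path}
Let $w_i^0,w_i^1\in W_i$ be independent for $1\le i\le t$. Let $y=\sum w_1^{x_1}\otimes\dots\otimes w_t^{x_t}$, summed over the binary strings $x$ with no two adjacent ones, and with $x_3=0$ if $t=3$. For $J\subseteq\{1,\dots,t\}$, let $\operatorname{rk}(J)$ be the rank of $y$ in $(\bigotimes_{i\in J}W_i)\otimes(\bigotimes_{i\notin J}W_i)$. Then $\operatorname{rk}(\{i\})=2$ unless $i=t\in\{1,3\}$, and no nontrivial permutation of odd order preserves $\operatorname{rk}$.
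\end{lemma}

\begin{proof}
Only the last claim for $t\ge4$ needs proof. Let $2\le|J|\le t-2$. If $J$ is an initial or final segment, then $\operatorname{rk}(J)=2$. Otherwise there are disjoint pairs of neighbours $\{i,i'\}$ and $\{j,j'\}$ with $i,j\in J$ and $i',j'\notin J$. The minor with rows $\emptyset,\{i\},\{j\}$ and columns $\emptyset,\{i'\},\{j'\}$ equals $1$, so $\operatorname{rk}(J)\ge3$. Hence a permutation of odd order preserving $\operatorname{rk}$ fixes all these segments, and so is trivial.
\end{proof}

\subsection{An orbit theorem}

\begin{theorem}\label{orbit}
Let $p$ be odd, and let $A$ act faithfully, irreducibly and primitively on $V$. Suppose that $Q=O_p(A)\ne1$, put $k=a(Q)$, and let $B\nor A$. Then $Q$ has a regular orbit on $V$, and one of the following holds.
\begin{enumerate}
\item Some $v\ne0$ satisfies $a(O_p(B_v))<a(A:A_v)$.
\item There are $D\nor A$ with $D\le B$ and $Z(\bar D)=1$, and a label $\theta$ of $\bar D$, such that
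\[\sigma:=2\nu(\theta)+a(B:B_\theta)-a(A_\theta:C_A(\bar D))>k.\]
\item $a(A)=2k$, and there is $D\nor A$ with $D\le B$, $Z(\bar D)=1$ and $a(\bar D)=k$. Some $\theta\in\Irr(\bar D)$ of defect zero extends to its inertia group in $A/C_A(\bar D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the structure of $A$.} We recall the standard description of primitive groups. A maximal abelian normal subgroup $Z$ is cyclic, and so is $A/C_A(Z)$. The group $F^*(C_A(Z))$ is a central product $ZE_1\cdots E_s$, with centralizer $Z$ in $A$. Each $E_i$ is either a component or an \emph{extraspecial factor}, that is, a normal subgroup of $A$ as in Lemma \ref{extra}. There is at most one extraspecial factor for each prime. The group $Q$ is the product of $O_p(Z)\ne1$ and the extraspecial $p$-factor, if there is one.

Over a suitable field $\F$ of order $q\equiv1\pmod p$ we have $V=W_0\otimes W_1\otimes\dots\otimes W_s$. Here $Z$ acts by scalars, $E_i$ is absolutely irreducible on $W_i$, and $A$ acts by semilinear maps permuting the factors. If $s=0$, then $A\le\Gamma L_1(q)$. If both (E2) and (E3) occur, we merge them into one non-exceptional factor by Lemma \ref{extra}(3).

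A component $L\le B$ of order divisible by $p$ is \emph{regular} if Lemma \ref{quasi}(1)(a) holds for it, and \emph{rigid} otherwise. Let $A_0$ be the intersection of the normalizers of the non-rigid components. A component $L\le B$ is \emph{active} if it is a $p'$-group on which some $p$-element of $B\cap A_0$ acts nontrivially. If there are active components, we distinguish one of them. All other non-rigid components are \emph{free}.

Let $N_1$ be the product of the simple quotients of the regular and active components, and let $N_2$ be that of the rigid ones. Put $A_1=C_{A_0}(N_1)$ and $A_2=C_{A_1}(N_2)$.

\step{Step 2: the vector.} We take $v$ to be a tensor product of the following vectors.

For the rigid components and the distinguished one, use the points given by Lemma \ref{quasi}.

If there are free components, use the tensor $y$ of Lemma \ref{path} on all of them together with one extraspecial factor, if there is any. That factor is put in position $2$, with the pair $u,u'$, and is the exceptional one if there is one. Position $1$ is a regular component if there is one. For a free component $L$, choose $w_i^0,w_i^1$ in a form of $W_i$ over the field generated by the traces of $L$ and the $p$-th roots of unity. By Schur's lemma, a $p$-element centralizing $L$ multiplies these two vectors by the same scalar. If $L$ is regular, let them be eigenvectors, with distinct eigenvalues, of a non-central element $x_L\in L$ of order $p$. If there is no extraspecial factor, multiply $w_1^1$ by a generator of $\F^\times$.

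For each remaining non-exceptional extraspecial factor, use $u$. For a remaining factor (E3), use the point of $W_0\otimes W_i$ given by Lemma \ref{extra}(4), where $C$ is the centralizer of $Z$ and the other $E_j$, taken modulo $Z$. For a remaining factor (E2), use a vector whose stabilizer in $E_i$ has order $2$ if $m=3$, and any nonzero vector if $m\le2$. If $W_0$ has not been used, take any nonzero vector in it.

By Lemma \ref{path}, all $p$-elements of $A_{\gen v}$ lie in $A_0$. Lemma \ref{extra} gives $Q_v=1$.

\step{Step 3: the part centralizing the components.} Put $R=O_p(B_v)\nor A_{\gen v}$ and $R_2=R\cap A_2$. Then $R_2$ centralizes every component. If an extraspecial factor occurs in $y$, then $R_2$ fixes its three points $\gen u$, $\gen{u'}$ and $\gen{u+u'}$. If there are free components but no extraspecial factor, then the $p$-elements of $A_{\gen v}$ that centralize all components are linear, and so lie in $Z$. With Lemma \ref{extra}, this shows that $R_2=1$ unless there is no free component and one of the following holds:
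\begin{itemize}
\item[(i)] there is no extraspecial factor;
\item[(ii)] there is a factor $E$ of type (E2), and $R_2$ centralizes all other $E_j$.
\end{itemize}

In case (ii), let $\Sigma\le O_{2m}^-(2)$ be the group induced by $A_2$ on $\tilde E$. The image of $(A_2)_v$ lies in $O_2^-(2)$, $O_4^-(2)$ or $2^4{:}\mathfrak S_5$, so its $3$-part is at most $3$. Hence $a(R_2)\le1$. Put $\epsilon=1$ if (ii) holds and $a(\Sigma)\ge2$, and put $\epsilon=0$ otherwise. Then $a(A_2:(A_2)_v)\ge k+\epsilon$.

In case (i), let $D_*=O^{p'}(C_B(E_1\cdots E_s))$. In case (ii) with $\epsilon=0$, let $D_*=O^{3'}(C_B(\prod_{E_j\ne E}E_j))$. In all other cases let $D_*=1$. Put $j=a(\bar D_*)$. Since $Q_v=1$, we have $a(R_2)\le j+\epsilon$. Also $Z(\bar D_*)=1$, because $\bar D_*$ has trivial Frattini subgroup, trivial $O_p$ and no nontrivial $p'$-quotient.

We claim that $\bar D_*$ has a label $\theta_*$ of weight $j$ with $a((A_2)_{\theta_*}:C_{A_2}(\bar D_*))\le j$. We also claim that it has a character of defect zero extending to its inertia group in $\Aut(\bar D_*)$. Assume $j>0$.

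In case (i), $\bar D_*=T\rtimes P$, where $T$ is a cyclic $p'$-group and $P$ is cyclic of order $p^j$ and faithful on $T$. The centralizer of $T$ in $\Aut(\bar D_*)$ is a $p'$-group. So we may take for $\theta_*$ the class of a generator of $T$, or the character induced from a faithful character of $T$.

In case (ii) we have $j=1$. The group $C_{A_2}(E)$ commutes with $D_*$ modulo $Z$, so $a(A_2:C_{A_2}(\bar D_*))\le a(\Sigma)=1$, and any label of weight $1$ will do. Either $\bar D_*$ is $\fA_5$ modulo its solvable radical, or $\bar D_*=T\rtimes P$ with $|P|=3$ and $T$ a solvable $3'$-group.

For $\fA_5$, a character of degree $3$ has the required extension. If $\bar D_*=T\rtimes P$, in either case, take a linear character of $T$ in a regular $P$-orbit. By the Frattini argument, $T/T'$ is complemented in $\Aut(\bar D_*)/T'$. So this character extends to its inertia group, and then so does the character of $\bar D_*$ that it induces. This proves the claims.

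\step{Step 4: the main inequality.} Let $D$ be the product of $D_*$ and the regular, rigid and active components. Then $\bar D=N_1\times N_2\times\bar D_*$. Let $\theta$ be the product of $\theta_*$, of labels of maximal weight on the regular and rigid factors, and of the labels from Lemma \ref{simple}(3) on the active factors. Put
\[\pi=a(A:A_0),\qquad b=a(B\cap A_0:B\cap A_1),\qquad c=a(A_1:A_2).\]
Then $\nu(\theta)=a(N_1)+e(N_2)+j$ and $a(B:B_\theta)\ge b-a(N_1)$. Also $a(A_\theta:C_A(\bar D))\le\pi+a(N_1)+c+j$. Hence
\[\sigma\ge2e(N_2)+j+b-\pi-c.\]
Let $p^\alpha$ and $p^\beta$ be the $p$-parts of the orders of the images of $(A_1)_v$ and $R\cap A_1$ in $A_1/A_2$. Then
\[\gamma:=a(A:A_v)\ge\pi+c-\alpha+k+\epsilon,\qquad\lambda:=a(R)\le b+\beta+j+\epsilon.\]
Therefore
\begin{equation}\label{main}
\gamma-\lambda+\sigma\ge k+2e(N_2)-\alpha-\beta.
\end{equation}
If there are $t\ge1$ rigid components, Lemma \ref{quasi}(1)(b) gives $\alpha+\beta\le2e(N_2)-t+2\nu(t!)<2e(N_2)$. If there is an active component, then $R$ centralizes the distinguished one, and the bound for $\lambda$ improves by $1$. So $\gamma-\lambda+\sigma\ge k$ always, and the inequality is strict in these two situations. Strict inequality implies (1) or (2).

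\step{Step 5: equality.} Assume that (1) and (2) fail. Then $\gamma=\lambda$ and $\sigma=k$, none of the estimates can be improved, and there are no rigid or active components.

Suppose that there is a regular component, and let $L$ be the one in position $1$. If $s\ge2$, then $L_{\gen v}$ consists of the elements acting as scalars on $\gen{w_1^0,w_1^1}$. It is normalized by $x_L$ and does not contain $x_L$, so its index in $L$ is divisible by $p$. By Lemma \ref{extra}, $(QL)_{\gen v}\le Z(Q)L$. Thus $a(QL:(QL)_v)>k$, which improves the bound for $\gamma$. So $s=1$.

Now $C_A(L)_v$ is a $p'$-group, so for the same reason $a(C_A(L))=k$. As $L$ is regular, $a(A)=k+a(\bar L)$ and $\sigma=a(\bar L)$. Thus (3) holds with $D=L$.

Suppose finally that there is no regular component. Then $R=R_2\ne1$, so there are no components at all. Also $\sigma\ge j$ and $j+\epsilon\ge\lambda=\gamma\ge k+\epsilon$, whence $j=k$. In case (ii) this gives $k=1$, $s=1$ and $a(A)=2$, so (3) holds.

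In case (i) we have $A\le\Gamma L_1(q)$, and $v\ne0$ was arbitrary. So every $A_v$ covers the Sylow $p$-subgroup of $A/Z$, of order $p^h$ say. In particular $A$ contains the field automorphism $\tau$ of order $p^h$, and $v^\tau v^{-1}\in Z$ for all $v\ne0$. These elements form a group of order divisible by $p^h$. Hence $j\le h\le k$. So $a(A)=2k$, and (3) holds.
\end{proof}

\section{On $p$-parts of $p$-Brauer character degrees}

For odd $p$ we want to prove that
\begin{equation}\label{goal}
2d(X)\le a(X)+a(O_p(X))
\end{equation}
for all groups $X$. Note that \eqref{goal} is equivalent to $a(X:O_p(X))\le2e(X)$.

\subsection{The affine case}

In this subsection $p$ is odd and $e$ is either invariant. Suppose that $Y$ acts on a module $U=\bigoplus_{i\in I}V_i$ and permutes the nonzero summands $V_i$. For $u\in U$, let $|u|$ be the number of nonzero components of $u$, and let $Y_{(u)}$ be the subgroup fixing each component.

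\begin{theorem}\label{affine}
Let $U$ have characteristic different from $p$, and put $K=C_Y(U)$. Assume that \eqref{goal} holds whenever $|X|\le|Y|$. Then some $u\in U$ satisfies
\[2d(Y_{(u)})+|u|\le a(Y)+a(O_p(K)).\]
\end{theorem}

\begin{proof}
We use induction on $|Y|+|U|$ and, for a fixed value of this sum, downward induction on $|I|$.

\step{Step 1: reductions.} By Lemma \ref{cliff}(1) we may factor out $O_p(K)$, and then $Z(K)$. So assume $O_p(K)=Z(K)=1$, and put $Q=O_p(Y)$. If $Q=1$, take $u=0$.

Suppose that $U'=\bigoplus V'_j$ is another system permuted by $Y$, where each $V_j'$ lies in some $V_i$ and $Q$ is faithful on $U'$. Let $u$ be a solution for $U'$, with $m_i$ nonzero components in $V_i$. The subgroup fixing all these components is normal in $Y_{(u)}$, and the quotient embeds in $\prod\mathfrak S_{m_i}$. Since $2\nu(m_i!)\le m_i-1$ for $m_i\ge1$, the vector $u$ is also a solution for $U$.

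Let $A_i$ be the group induced on $V_i$ by its stabilizer. The group $Q$ is faithful on the sum of the socles of the $V_i$. Indeed, the kernel $Q_0$ of this action stabilizes each $V_i$, and $[V_i,Q_0]$ is a submodule meeting the socle trivially. So we may assume that each $A_i$ is irreducible and primitive.

Let $B_i$ be the subgroup centralizing $K$ and all $V_j$ with $j\ne i$. It is faithful on $V_i$, and we identify it with a normal subgroup of $A_i$. The product of the $B_i$ is direct and normal in $Y$.

\step{Step 2: choosing one component.} Let $0\ne v\in V_i$, and let $K'$ be the kernel of $Y_v$ on $\bigoplus_{j\ne i}V_j$. Then $O_p(K')$ centralizes $K$, so $O_p(K')\le O_p((B_i)_v)$. Hence we are done by induction if
\begin{equation}\label{greedy}
a(O_p((B_i)_v))<a(Y:Y_v).
\end{equation}

Suppose that some $x\in Q$ moves $V_i$. Then $b^{-1}b^x\in Q$ for all $b\in B_i$, so $B_i$ is a $p$-group. By Theorem \ref{orbit} there is $v\ne0$ with $(B_i)_v=1$, and \eqref{greedy} holds. So we may assume that $Q$ stabilizes every $V_i$. By Step 1 we may also assume that it acts nontrivially on each of them.

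Put $Q_i=O_p(A_i)$ and $k_i=a(Q_i)$, and apply Theorem \ref{orbit} to $(A_i,B_i)$. Conclusion (1) gives \eqref{greedy}. So we may write $I=I_2\sqcup I_3$, with conclusion (2) on $I_2$ and conclusion (3) on $I_3$. We choose these sets and the groups $D_i$ so that they are compatible with the action of $Y$. For $i\in I_3$, the index $|A_i:Q_iD_i|$ is prime to $p$, and $Q_i$ centralizes $\bar D_i$.

\step{Step 3: the summands in $I_3$.} Let $T\ge Q$ be the stabilizer in $Y$ of $\prod_{i\in I_3}\theta_i$. For $\Delta\subseteq I_3$, let $T_\Delta$ be the subgroup of $T$ stabilizing each $V_j$ with $j\in\Delta$. Choose $\Delta$ maximal such that
\[Q\to\prod_{j\in\Delta}Q_j\ \text{ is onto}\quad\text{and}\quad a(T:T_\Delta)\ge|\Delta|.\]
Let $Q^*$ be the kernel of this map. Let $\Lambda$ be the set of $i\in I_3\setminus\Delta$ for which $Q^*\to Q_i$ is not onto. Then
\begin{equation}\label{Qstar}
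a(Q^*)\le\sum_{i\in I\setminus\Delta}k_i-|\Lambda|.
\end{equation}
By maximality, the $T_\Delta$-orbit of each $i\in I_3\setminus\Lambda$ has length prime to $p$.

Let $u=\sum_{j\in\Delta}v_j$, where $v_j\in V_j$ lies in a regular $Q_j$-orbit. Put $\kappa=\sum_{j\in\Delta}k_j$, $D=\prod_{i\in I_3\setminus\Delta}D_i$ and $\theta=\prod_{i\in I_3\setminus\Delta}\theta_i$. Let $M$ be the stabilizer of $\theta$ in $Y_{(u)}$, and let $H$ be the kernel of $T_\Delta$ on $\bigoplus_{j\in\Delta}V_j$.

Then $H\nor M$, and $M/H$ embeds in $\prod_{j\in\Delta}(A_j)_{v_j}$, so $a(M:H)\le\kappa$. The character $\theta$ of $\bar D$ extends to $M/D^\circ$ by tensor induction. With $X=H/D$, Lemma \ref{cliff}(1) and (3) give
\begin{equation}\label{e1}
d(Y_{(u)})\le a(D^\circ)+\kappa+d(X).
\end{equation}
Since $T_\Delta/H$ contains $\prod_{j\in\Delta}Q_jD_j$, we have
\begin{equation}\label{e2}
a(X)\le a(Y)-|\Delta|-2\kappa-a(D^\circ)-\sum_{i\in I_3\setminus\Delta}k_i.
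\end{equation}

Write $O_p(X)=R/D$. As $R\nor T_\Delta$, it fixes every $i\in I_3\setminus\Lambda$. So its kernel $R_0$ on $I_3$ satisfies $a(R:R_0)\le|\Lambda|$. The group $R_0$ induces inner automorphisms on $\bar D$, because $p\nmid|A_i:Q_iD_i|$. Thus $R_0/D$ embeds in $O_p(J/D^\circ)$, where $J=DC_H(\bar D)$. Now $J$ is normal in the kernel of $Y$ on $I_3$, so $O_p(J)\le Q^*$. Lemma \ref{cliff}(4), applied to $J/O_p(D)$, yields
\begin{equation}\label{e3}
a(O_p(X))\le|\Lambda|+a(Q^*)-a(D^\circ).
\end{equation}

\step{Step 4: the summands in $I_2$.} The group $N=\prod_{i\in I_2}D_i$ embeds as a normal subgroup of $X$. Put $\psi=\prod_{i\in I_2}\theta_i$ and $C=C_X(\bar N)$. By \eqref{goal} and Lemma \ref{cliff}(4), we have $2e(C/N^\circ)\ge a(C)-a(O_p(X))$. Applying Lemma \ref{cliff}(2) to $X/N^\circ$, we obtain
\[2d(X)\le a(X)+a(O_p(X))-\big(2\nu(\psi)+a(X:X_\psi)-a(X_\psi:C)\big).\]
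The normal subgroup $\prod_{i\in I_2}B_i$ shows that $a(X:X_\psi)\ge\sum a(B_i:(B_i)_{\theta_i})$. Also
\[a(X_\psi:C)\le\nu(|I_2|!)+\sum_{i\in I_2}a\big((A_i)_{\theta_i}:C_{A_i}(\bar D_i)\big).\]
By conclusion (2), the bracket is therefore at least $\sum_{i\in I_2}k_i$. Now \eqref{Qstar}, \eqref{e2} and \eqref{e3} give $2d(X)\le a(Y)-|\Delta|-2\kappa-2a(D^\circ)$. By \eqref{e1}, $2d(Y_{(u)})+|u|\le a(Y)$.
\end{proof}

\subsection{The general case for odd primes}

\begin{theorem}\label{odd}
If $p$ is odd, then $a(G:O_p(G))\le2\bar e_p(G)$.
\end{theorem}

\begin{proof}
Let $G$ be a minimal counterexample. By Lemma \ref{cliff}, $O_p(G)=\Phi(G)=1$. Let $N$ be a minimal normal subgroup.

If $N$ is abelian, then $G=N\rtimes Y$ and $O_p(C_Y(N))=1$. Theorem \ref{affine}, with the single summand $\Irr(N)$, gives $\lambda\in\Irr(N)$ with $2d(Y_\lambda)\le a(G)$. By Lemma \ref{cliff}(3), $d(G)\le d(Y_\lambda)$, a contradiction. So $N=S_1\times\dots\times S_t$, where each $S_i$ is isomorphic to a non-abelian simple group $S$. Put $C=C_G(N)$, and note that $O_p(C)=1$.

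If $p$ divides $|S|$ and $(S,p)\ne(\fA_7,3)$, then Lemma \ref{simple}(2) gives
\[2e(G)\ge2te(S)+2e(C)\ge t(a(\Aut S)+1)+a(C)\ge a(G).\]

Let $(S,p)=(\fA_7,3)$. Then $S$ has irreducible Brauer characters of degrees $6$ and $15$, and both extend to $\mathfrak S_7$. Their tensor products extend to their inertia groups in $G$. As a $G$-set, they form a copy of the permutation module $\F_2^t$. So $e(G)\ge t+e(G^*)$, where $G^*=\F_2^t\rtimes G/N$. A normal $3$-subgroup of $G^*$ fixes every $S_i$, and so embeds as a normal subgroup of $CN/N\cong C$. Hence $O_3(G^*)=1$. By minimality, $2e(G)\ge2t+a(G/N)=a(G)$.

Finally let $p\nmid|S|$. For $\Delta\subseteq\{1,\dots,t\}$, put $C_\Delta=C_G(\prod_{i\in\Delta}S_i)$ and $N^\Delta=N\cap C_\Delta$. Choose $\Delta$ maximal with $a(G:C_\Delta)\ge|\Delta|$, and write $O_p(C_\Delta/N^\Delta)=R/N^\Delta$. For $i\notin\Delta$, the index $|C_\Delta:C_{\Delta\cup\{i\}}|$ is prime to $p$, so $R$ induces inner automorphisms on $S_i$. Thus $R=N^\Delta\times C_R(N)$ with $C_R(N)\le O_p(C)=1$. By minimality, $2d(C_\Delta/N^\Delta)\le a(G)-|\Delta|$.

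Let $\theta\in\Irr(N)$ be trivial outside $\Delta$, and as in Lemma \ref{simple}(3) on each factor in $\Delta$. Then $NC_\Delta\nor G_\theta$ and $a(G_\theta:NC_\Delta)\le\nu(|\Delta|!)$. Considering Brauer characters of $G$ over $\theta\times\varphi$, where $\varphi\in\IBr_p(C_\Delta/N^\Delta)$, we find that
\begin{equation}\label{coprime}
d(G)\le d(C_\Delta/N^\Delta)+\nu(|\Delta|!).
\end{equation}
So $2d(G)\le a(G)$, the final contradiction.
\end{proof}

\subsection{The prime $2$}

Now let $p=2$. Keller \cite[Theorem A and Corollary D]{K1} proves that a $p$-group $P$ acting faithfully and coprimely on a solvable group has an orbit of length at least $|P|^{1/2}$, both on classes and on irreducible characters. By the odd order theorem, it follows for either invariant that
\begin{equation}\label{keller}
a(O_{2',2}(G))\le2e(G)\quad\text{if }O_2(G)=1.
\end{equation}

\begin{lemma}\label{dixon}
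Let $Y$ be solvable with $O_2(Y)=1$, and let $Y$ act faithfully on an $n$-dimensional space over a field of characteristic $2$. Then $a(Y)\le4n/3$. If the field is $\F_2$, then $a(Y)\le n$.
\end{lemma}

\begin{proof}
Dixon \cite{Di} shows that $a(Y:O_2(Y))\le\lfloor4n/3\rfloor-1$ for solvable $Y\le GL_n(\mathbb C)$. Passing to composition factors and using the Fong--Swan theorem, we obtain the same bound here.

For the second claim (cf.\ \cite{W}), it suffices to show that $a(Y)\le n-1$ when $Y$ is irreducible. The imprimitive case follows by induction. A primitive $Y\ne1$ has a cyclic normal subgroup generating a field of order $2^f\ge4$. Then $a(Y)\le\nu(f)+\lfloor4n/(3f)\rfloor-1\le n-1$.
\end{proof}

\begin{lemma}\label{mathieu}
Let $L$ have solvable radical $M$, with $L/M\cong M_{22}^m$ and $[M,L]$ of odd order. Let $V$ be a faithful completely reducible $L$-module of odd order. Then $a(L:L_v)\ge6m$ for some $v\in V$.
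\end{lemma}

\begin{proof}
We use induction on $|L|+|V|$. The hypothesis passes to normal subgroups and quotients, so we may assume that $L\ne1$ is perfect. If $V=V_1\oplus V_2$, apply induction to $L/C_L(V_1)$ on $V_1$ and to $C_L(V_1)$ on $V_2$. So let $V$ be irreducible.

Suppose that $V=V_1\oplus\dots\oplus V_n$, where $n>1$ and $L$ permutes the summands primitively, with kernel $K$. Let $L/K$ have $m'$ composition factors $M_{22}$; then $m'\ge1$. The groups $C_K(V_i)$ are conjugate and have trivial intersection. Hence they are solvable. So by induction there is $0\ne v_1\in V_1$ with $a(K:K_{v_1})\ge6(m-m')$.

It now suffices to find a set of summands whose orbit under $L/K$ has length divisible by $2^{6m'}$: take $v$ with first component $v_1$ and with support conjugate to this set. By \cite{Se}, a primitive group of degree $n>32$ not containing $\fA_n$ has a regular orbit on subsets. This leaves $M_{22}$ on $22$ points. View it as the stabilizer of $x_1,x_2$ in $M_{24}$. Take a dodecad $\mathcal D$ containing $x_1,x_2,x_3$, and a point $y\notin\mathcal D$. The stabilizer of $(\mathcal D\setminus\{x_1,x_2,x_3\})\cup\{y\}$ fixes $\mathcal D$, $x_3$ and $y$, because the Golay code corrects two errors. So it has order $6$, as required.

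Now let $V$ be primitive, and decompose it as in Step 1 of the proof of Theorem \ref{orbit}. As $L$ is perfect, it acts linearly. It normalizes each $E_i$, and both $Z$ and $O_2(L)$ are central. It suffices to find in each $W_i$ a point whose stabilizer in the induced projective group has odd order, for then $a(L:L_v)\ge7m$.

Let $E_i=\ell^{1+2n}$ with $\ell$ odd. We may assume that $M_{22}$ is a section of $Sp_{2n}(\ell)$. So $n\ge2$, and $n\ge4$ if $\ell=3$. By the argument for \eqref{codim}, eigenspaces of involutions have codimension at least $c=\ell^{n-1}(\ell-1)/2$. Since $q>2\ell$, we have $2\ell^{2n^2+3n}<q^c$, and a suitable point exists.

Let $E_i$ be a cover of $M_{22}$, with $\dim W_i=n$. The group $M_{22}$ has $1155$ involutions. They are all conjugate, and three of them generate the group \cite{MSW}. So their eigenspaces have codimension at least $n/3$. By \cite{At,ABC}, $n\ge10$, and $n\ge21$ if $q<7$. Both $1155(7^{-4}+7^{-6})$ and $1155(3^{-7}+3^{-14})$ are less than $1$, so again a suitable point exists.
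\end{proof}

\begin{theorem}\label{two}
If $p=2$, then $a(G:O_2(G))\le7\bar e_2(G)$.
\end{theorem}

\begin{proof}
Let $G$ be a minimal counterexample, and put $e=\bar e_2(G)$. Then $O_2(G)=\Phi(G)=1$. By \cite{ABC}, $M_{22}$ has an $\Aut$-invariant irreducible Brauer character of degree $34$, and two of degree $70$ that are interchanged by $\Aut(M_{22})$. The group $\fA_7$ has two of degree $4$ that are interchanged by $\mathfrak S_7$.

Suppose that $N\cong S^t$ is a non-abelian minimal normal subgroup. If $S\ne M_{22}$, then $7\bar e_2(S)>a(\Aut S)$, and we argue as in Theorem \ref{odd}. If $S=M_{22}$, match the three characters above with $0$ and $\pm1$ in $\F_3$. As for $\fA_7$ before, we get $e\ge t+\bar e_2(G^*)$. Here $G^*=\F_3^t\rtimes G/N$, with $G/N$ acting through $\Out(S)\wr\mathfrak S_t$, and $O_2(G^*)=1$. So $7e\ge7t+a(G/N)=a(G)$. Hence $V=F^*(G)$ is abelian of odd order, and $G/V$ acts faithfully and completely reducibly on it.

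Let $M$ be the solvable radical of $G$. Let $L/M\cong M_{22}^m$ be the product of the factors $M_{22}$ of the socle of $G/M$. Let $\theta=\prod\theta_i$ be a Brauer character of this socle $\prod S_i$, where $\theta_i$ has degree $70$ for $M_{22}$, degree $4$ for $\fA_7$, and maximal weight otherwise. Then $a(\Aut(S_i)_{\theta_i})+1\le2\nu(\theta_i)$, except that $6$ must be added on the right for $M_{22}$. So $a(G_\theta:M)\le2\nu(\theta)+6m$, and Lemma \ref{cliff}(2) gives
\begin{equation}\label{t1}
a(G:M)\le2e+6m.
\end{equation}

Put $O=O_{2'}(G)$ and $Q=O_{2',2}(G)$, and let $W$ be the Frattini quotient of $Q/O$. By the Hall--Higman lemma, $C_M(W)=Q$. Write $L/M=L_1/M\times C_L(W)M/M$, where the two direct factors have $m_1$ and $m_2$ simple factors. The group $L_2=O^2(C_L(W))$ centralizes $Q/O$. So Lemma \ref{mathieu} applies to $L_2/V$ acting on $\Irr(V)$, and it gives
\begin{equation}\label{t2}
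6m_2\le e.
\end{equation}

The group $X=L_1/Q$ is faithful on $W$, and $O_2(X)=1$. Let $X$ have $m_3$ components, and put $C=C_X(E(X))$. Then $a(C)=a(M:Q)+7(m_1-m_3)$ and $F^*(C)=F(C)$. So for a Sylow $2$-subgroup $P$ of $C$, the group $Y=F(C)P$ is solvable with $O_2(Y)=1$.

A Sylow $11$-subgroup of $E(X)$ has at least $m_3$ nontrivial homogeneous components on $W$. The group $Y$ acts on each of them linearly over $\F_{2^{10}}$. Apply Lemma \ref{dixon} to the composition factors of $Y$ on these components and on the fixed space. This gives $a(Y)\le\dim W-6m_3$, and hence
\begin{equation}\label{t3}
a(M:Q)+6m_1\le\dim W\le a(Q).
\end{equation}
By \eqref{keller} and \eqref{t1}--\eqref{t3}, we conclude that $a(G)\le2a(Q)+2e+6m_2\le7e$.
\end{proof}

\begin{remark}\label{sharp}
The group $M_{22}$ has $|M_{22}|_2=2^7$ and $\bar e_2(M_{22})=1$. For any $p$, take a prime $q\equiv1\pmod{2p}$. Let $H$ be generated by the Galois group of $\F_{q^p}$ and the multiplications by elements of norm $1$. Put $G=\F_{q^p}\rtimes H$, as in \cite[Theorem B]{K1}. Then $O_p(G)=1$ and $|G|_p=p^2$.

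Every nonzero vector, and every nontrivial character of $\F_{q^p}$, has a stabilizer of order $p$ in $H$. Also $H$ has a central subgroup of order $p$. It follows that $\bar e_p(G)=\ecl_p(G)=1$. Direct powers of these groups give the equalities claimed in Theorems A and B. With Theorems \ref{odd} and \ref{two}, this proves Theorem A.
\end{remark}

\section{On $p$-parts of $p$-regular conjugacy class sizes}

In this section $e=\ecl_p$. The two theorems below, together with Remark \ref{sharp}, prove Theorem B.

\begin{theorem}
If $p$ is odd, then $a(G:O_p(G))\le2\ecl_p(G)$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{odd}. Theorem \ref{affine} was proved for both invariants, and $\fA_7$ is no longer an exception in Lemma \ref{simple}(2). So only \eqref{coprime} needs a new proof.

Choose a $p$-regular $y\in C_\Delta$ whose class in $C_\Delta/N^\Delta$ has maximal weight. After multiplying by an element of the $p'$-group $N^\Delta$, we may assume that $y$ centralizes every $S_i$ on which it induces an inner automorphism. Let $x=\prod_{i\in\Delta}x_i$, where $x_i\in S_i$ lies in a class given by Lemma \ref{simple}(3).

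Then $xy$ is $p$-regular, and $\Delta$ is the set of factors on which it induces a nontrivial inner automorphism. So $C_G(xy)$ stabilizes $\Delta$ and centralizes both $x$ and $y$. Hence $a(C_G(xy))\le\nu(|\Delta|!)+a(C_{C_\Delta}(y))$, which gives \eqref{coprime}.
\end{proof}

\begin{theorem}
If $p=2$, then $a(G:O_2(G))\le4\ecl_2(G)$.
\end{theorem}

\begin{proof}
We may assume that $O_2(G)=1$. Define $Q$ and $W$ as in the proof of Theorem \ref{two}, and put $X=G/Q$. By \eqref{keller}, it suffices to show that $a(X)\le2e(G)$.

Put $F=F(X)$, $E=E(X)$ and $C=C_X(E)$. The group $F$ has odd order and is faithful on $W_1=[W,F]$. Lemma \ref{dixon}, applied to $FP$ for a Sylow $2$-subgroup $P$ of $C$, gives $a(C)\le\dim W_1$. Lemma \ref{simple}(2) gives $a(X:C)\le2a(E)$.

Every non-abelian simple group has an element of odd order whose centralizer has odd order. For groups of Lie type this follows from Lemma \ref{simple}(1). In $\fA_n$, take an $n$-cycle or an $(n-1)$-cycle. For sporadic groups, see \cite{At}. So there is $x_2\in E$ of odd order with $|C_E(x_2)|$ odd.

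Over an algebraically closed field, decompose $W_1$ into irreducible $F$-modules on which $x_2$ is scalar. On each of them, some element of the nilpotent group $F$ acts as a scalar of order at least $3$. Averaging over $F$, we find $x_1\in F$ with $\dim C_{W_1}(x_1x_2)\le\frac13\dim W_1$. Let $x\in G$ be a preimage of $x_1x_2$ of odd order. Then
\[e(G)\ge\nu(|x^G|)\ge\dim[W,x]+\nu(|(x_1x_2)^X|)\ge\tfrac23\dim W_1+a(E)\ge\tfrac12a(X).\qedhere\]
\end{proof}

\end{document}
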